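\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand\Oh{\mathcal O}
\newcommand\sF{\mathcal F}
\newcommand\sG{\mathcal G}
\newcommand\sI{\mathcal I}
\newcommand\sJ{\mathcal J}
\newcommand\sK{\mathcal K}
\newcommand\sP{\mathcal P}
\newcommand\Ka{\mathbb K}
\newcommand\proj{\mathbb P}
\newcommand\om{\omega}
\newcommand\red{\mathrm{red}}
\DeclareMathOperator\cliff{Cliff}
\DeclareMathOperator\length{length}

\title{Clifford's theorem for singular curves:\\
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
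\maketitle

\begin{abstract}
Franciosi and Tenni stated the bound
$h^0(C,\sI_SK_C)\le p_a(C)-\frac12\deg S$, with a description of the cases of
equality, for a subcanonical cluster $S$ on a 2-connected curve $C$ under any one
of three hypotheses. We give a short proof of their whole statement for reduced
curves with planar singularities, and of its Cartier case for all curves on smooth
surfaces. For non-reduced curves the statement is false under each of the other two
hypotheses. We give counterexamples and prove corrected versions.

\medskip\noindent
\textbf{Keywords:} Clifford's theorem, non-reduced curve, numerical connectedness.

\noindent
\textbf{Mathematics Subject Classification:} 14H20, 14C20, 14H51.
\end{abstract}

\section{Introduction}

On a smooth curve, a special divisor $D$ and its residual $K-D$ cannot both move
very much: Clifford's theorem says that $\dim|D|\le\frac12\deg D$. One classical
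proof observes that the product $H^0(D)\times H^0(K-D)\to H^0(K)$ has no zero
divisors and applies Hopf's lemma \cite[Ch.~III]{ACGH}. The purpose of this paper is
to adapt that proof to reducible and non-reduced curves, where zero divisors do occur.

The theorem was extended to integral curves by Eisenbud and Harris in the appendix
of \cite{EKS}, and to ribbons by Eisenbud and Green \cite{EG}. Line bundles on
semistable curves were studied by Caporaso \cite{Cap} and by Christ \cite{Ch}, who
found the sharp bound for uniform multidegrees. Franciosi and Tenni \cite{FT}
considered all projective curves $C$ that are reduced with planar singularities or
lie on a smooth surface; the results of \cite{Fr} on reduced curves build on theirs.

They call a cluster (a 0-dimensional subscheme) $S\subset C$ \emph{subcanonical} if
some section of $\sI_SK_C$ is generically invertible. The curve is
\emph{$m$-connected} if $A\cdot B\ge m$ whenever $C=A+B$ with $A,B>0$. Their main
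theorem \cite[Theorem~A]{FT} asserts the conclusion of Theorem~A below, for $C$
2-connected, under hypothesis (a) or under either of the following:
\begin{itemize}
\item[(b$_0$)] the divisor of some section of $\sI_SK_C$ avoids the singular points
of $C_\red$;
\item[(c$_0$)] $C_\red$ is 4-connected.
\end{itemize}
\emph{In this generality the statement cannot be proved, because it is false.} If
$\Gamma$ is a smooth anticanonical curve on a del Pezzo surface of degree 1, then
$3\Gamma$ carries a fat point that satisfies (b$_0$) and (c$_0$) and violates the
inequality (Example~\ref{ex:dp}). What we prove is the following.

\begin{thmA}
Let $C$ be a 2-connected projective curve which is reduced with planar singularities
or lies on a smooth surface, and let $S\subset C$ be a subcanonical cluster. Suppose
that at least one of these conditions is satisfied:
\begin{itemize}
\item[(a)] $S$ is Cartier;
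\item[(b)] each point of $S$ is smooth on $C_\red$ and lies on a component of
multiplicity at most $2$;
\item[(c)] $C$ is 4-connected.
\end{itemize}
Then
\[
h^0(C,\sI_SK_C)\le p_a(C)-\tfrac12\deg S,
\]
and equality can occur only in the following cases:
\begin{itemize}
\item[(i)] $S$ is empty or is a canonical divisor;
\item[(ii)] $C$ is honestly hyperelliptic, that is, there is a finite morphism
$C\to\proj^1$ of degree $2$, and $S$ is a sum of its fibres;
\item[(iii)] $C=A+B$ with $A\cdot B=2$.
\end{itemize}
\end{thmA}

This contains the entire statement of \cite{FT} for reduced curves, its case (a) for
all curves, and its case (b$_0$) when all multiplicities are at most 2. The
multiplicity bounds cannot be raised: (b$_0$) is insufficient with a triple
component, and (c$_0$) is insufficient with double components
(Example~\ref{ex:double}).

The inequality says that the Clifford index
$\cliff(\sI_SK_C)=2p_a(C)-\deg S-2h^0(\sI_SK_C)$ is nonnegative. We deduce it from
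a bound which needs no connectedness and is therefore suited to induction.

\begin{thmB}
Let $C$ be any projective curve which is reduced with planar singularities or lies on
a smooth surface, and let $S\subset C$ be a subcanonical cluster.
\begin{itemize}
\item[(1)] There is a decomposition $C=B_1+\dots+B_r$, with $r\ge1$, such that
\[
\cliff(\sI_SK_C)\ge\sum_{i<j}B_i\cdot B_j-2(r-1).
\]
\item[(2)] If $S$ is Cartier, there is a decomposition such that
\[
\cliff(\sI_SK_C)\ge2\sum_{i<j}B_i\cdot B_j-2(r-1).
\]
\end{itemize}
\end{thmB}

The proof rests on Lemma~\ref{lem:step}. Hopf's lemma applies on a minimal subcurve
supporting a section, and this subcurve can be enlarged at no cost until the sheaf on
the rest of $C$ is subcanonical again. That one step gives Theorem~B(1), and it
reduces the study of equality to linear algebra. It replaces the extremal clusters,
the splitting index and the local deformations of \cite{FT}. For Theorem~B(2) we
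remove base points by blowing up the surface; on reduced curves even this can be
avoided.

Several ingredients are borrowed. Supports of sections are used as in the automatic
adjunction of \cite{CFHR}, and minimal supports appear in an argument of Konno and
Mendes Lopes recalled in \cite[\S2.2]{FT}. On nodal curves, Christ \cite{Ch} also
removes a subcurve chosen to leave a special line bundle on the remainder.
Lemma~\ref{lem:cap} is the classical intersection argument of Saint-Donat
\cite[IV.5.4]{Ha}, also used in \cite{FT}. The linear algebra in the equality case is
a variant of the linear Vosper theorem of Bachoc, Serra and Z\'emor \cite{BSZ}. All
of these are proved below in the form we need, and no result of \cite{FT} is used.

Section 2 fixes notation and collects the preliminaries. Section 3 proves Theorems A
and B. Section 4 gives the shortcut for reduced curves, and Section 5 contains the
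counterexamples.

\section{Notation and preliminary results}

\subsection{Notation and conventions}

The ground field $\Ka$ is algebraically closed, of any characteristic. A reduced
projective curve with planar singularities can be embedded in a smooth projective
surface \cite{AK}. So from now on a \emph{curve} is a nonzero effective divisor with
projective support on a smooth surface. A \emph{decomposition} is an expression
$C=B_1+\dots+B_r$ as a sum of curves, which may share components. By adjunction,
\begin{equation}\label{eq:genus}
p_a(C)-1=\sum_i\bigl(p_a(B_i)-1\bigr)+\sum_{i<j}B_i\cdot B_j .
\end{equation}

A \emph{sheaf on $C$} means a torsion free coherent sheaf $\sF$ that is invertible at
the generic points. We put $\deg\sF=\chi(\sF)-\chi(\Oh_C)$ and
$\sF^*=\mathcal Hom(\sF,\om_C)$. Duality gives $\sF^{**}=\sF$ and
$h^i(\sF^*)=h^{1-i}(\sF)$. A section of $\sF$ is \emph{regular} if it generates $\sF$
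at every generic point. An invertible sheaf with a regular section has nonnegative
degree on every subcurve.

For $C=A+B$, let $\sF_A\subset\sF$ be the subsheaf annihilated by the ideal of $A$,
and let $\sF_{|B}=\sF/\sF_A$. These are sheaves on $A$ and on $B$ respectively; on
the zero divisor they are zero. We have
\[
(\om_C)_A=\om_A,\qquad (\sF_{|B})^*=(\sF^*)_B .
\]
If $\sF$ is invertible, then $\sF_A=\sF\otimes\Oh_A(-B)$ and $\sF_{|B}$ is the usual
restriction.

The \emph{support} of a section $v$ is the least divisor $D\le C$ with
$v\in H^0(\sF_D)$. It is determined by the orders of vanishing of $v$ at the generic
points, and $v$ is a regular section of $\sF_D$. In a vector space of sections, the
support of a general element contains the supports of all the others.

\subsection{Preliminary results on projective curves}

Apart from the embedding theorem above and standard facts on duality and blow-ups, we
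quote only the following result.

\begin{theorem}[{\cite[Theorem 3.3]{CFHR}}]\label{thm:free}
If $C$ is 1-connected, then $H^0(\Oh_C)=\Ka$. If $C$ is 2-connected and
$C\not\cong\proj^1$, then $\om_C$ is generated by its global sections.
\end{theorem}

We also need two facts from linear algebra.

\begin{lemma}[Hopf]\label{lem:hopf}
Let $V\times W\to U$ be a bilinear map of nonzero finite-dimensional vector spaces,
without zero divisors. Then $\dim V+\dim W\le\dim U+1$.
\end{lemma}

\begin{proof}
The kernel of $V\otimes W\to U$ defines a linear subspace of $\proj(V\otimes W)$ that
misses the Segre variety, which has dimension $\dim V+\dim W-2$.
\end{proof}

\begin{lemma}\label{lem:prog}
Let $z$ be an element of a commutative $\Ka$-algebra such that $z-\lambda$ is a unit
for all $\lambda\in\Ka$, and put $\Pi_d=\langle1,z,\dots,z^d\rangle$. If $Y$ is a
subspace of dimension $d+1\ge1$, then $\dim(Y+zY)\ge d+2$. If equality holds, then
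$Y=y\Pi_d$ for some $y$.
\end{lemma}

\begin{proof}
Multiplication by $z$ has no eigenvector, so $zY\not\subset Y$. If equality holds and
$d>0$, then $Y'=Y\cap z^{-1}Y$ has dimension $d$, and $Y'+zY'\subset Y$. By the first
assertion $Y'+zY'=Y$, and by induction $Y'=y\Pi_{d-1}$.
\end{proof}

\subsection{Subcanonical sheaves and Clifford index}

\begin{definition}
A sheaf $\sF$ is \emph{subcanonical} if both $\sF$ and $\sF^*$ have a regular section.
For any sheaf $\sF$ on $C$ we put $h(\sF)=h^0(\sF)+h^1(\sF)$ and
\[
\cliff(\sF)=\deg\sF-2h^0(\sF)+2=p_a(C)+1-h(\sF).
\]
\end{definition}

A regular section of $\sF^*$ is an embedding $\sF\hookrightarrow\om_C$ with cokernel
of finite length. Thus the subcanonical sheaves are, up to isomorphism, the sheaves
$\sI_SK_C$ with $S$ subcanonical. Note that $\cliff(\sF^*)=\cliff(\sF)$.

Let $\sK$ be the sheaf of total quotient rings of $\Oh_C$. A choice of regular
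sections $s\in H^0(\sF)$ and $t\in H^0(\sF^*)$ identifies $\sF$, $\sF^*$ and $\om_C$
with subsheaves of $\sK$, by sending $s$, $t$ and $t(s)$ to $1$. The pairing
$\sF\times\sF^*\to\om_C$ then becomes multiplication.

\begin{lemma}\label{lem:cap}
With these identifications, $\sP=\sF\cap\sF^*$ is subcanonical and
$h(\sF)\le h(\sP)$. In particular, if $\sF$ is invertible, subcanonical and globally
generated, then $h(\sF)\le h(\Oh_C)$.
\end{lemma}

\begin{proof}
We have $1\in\sP$ and $\sF+\sF^*\subset\sP^*$. So $H^0(\sF)$ and $H^0(\sF^*)$ meet in
$H^0(\sP)$, and their sum lies in $H^0(\sP^*)$. For the last assertion, choose $s$
not vanishing at the zeros of $t$; then $\sP=\Oh_C$.
\end{proof}

\section{Clifford's theorem}

We begin with the inductive step.

\begin{lemma}\label{lem:step}
Let $\sF$ be a subcanonical sheaf on a curve $C$, and let $D$ be minimal among the
supports of its nonzero sections. Then one of the following holds.
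\begin{itemize}
\item[(I)] There is a decomposition $C=A+B$ such that $\sF_{|B}$ is subcanonical on
$B$ and
\[
\cliff(\sF)\ge\cliff(\sF_{|B})+A\cdot B-2 .
\]
\item[(II)] $\cliff(\sF)\ge0$, and in case of equality every regular section of
$\sF^*$ generates $\sF^*$ at all points of $C-D$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t\colon\sF\hookrightarrow\om_C$ be any regular section of $\sF^*$. By the
minimality of $D$, every nonzero section of $\sF_D$ is regular on $D$. Multiplying one
of them by the elements of $H^0(\Oh_D)$, we see that this algebra is a domain. Hence
it equals $\Ka$, and $h^0(\om_D)=p_a(D)$. Moreover the pairing
\[
H^0(\sF_D)\times\operatorname{Hom}(\sF_D,\om_D)\to H^0(\om_D)
\]
has no zero divisors, and its second factor contains the restriction of $t$. By
Lemma~\ref{lem:hopf},
\begin{equation}\label{eq:1}
h(\sF_D)\le p_a(D)+1 .
\end{equation}

Put $\sF'=\sF_{|C-D}$. Let $B\le C-D$ be the support of a general section of
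$(\sF')^*=(\sF^*)_{C-D}$, with $B=0$ if there is no nonzero section, and let $A=C-B$.
All sections of $(\sF')^*$ lie in $(\sF^*)_B=(\sF_{|B})^*$, so
$h^1(\sF')=h^1(\sF_{|B})$. If $B\ne0$, then $\sF_{|B}$ is subcanonical by the choice
of $B$.

The kernel of $\sF'\to\sF_{|B}$ is $\sF_A/\sF_D$, and $t$ embeds it in $\om_A/\om_D$
with cokernel of finite length. Since $h=\chi+2h^1$, we get
\begin{equation}\label{eq:2}
h(\sF')=h(\sF_{|B})+\chi(\sF_A/\sF_D)\le h(\sF_{|B})+p_a(A)-p_a(D).
\end{equation}
Adding \eqref{eq:1} and \eqref{eq:2} gives
\[
h(\sF)\le h(\sF_D)+h(\sF')\le p_a(A)+1+h(\sF_{|B}).
\]
If $B\ne0$, this is (I), by \eqref{eq:genus}. If $B=0$, it says that
$\cliff(\sF)\ge0$. In that case equality forces equality in \eqref{eq:2}, that is,
$t(\sF)+\om_D=\om_C$. As $\om_D=\sI_{C-D}\,\om_C$, Nakayama's lemma shows that $t$ is
an isomorphism at every point of $C-D$.
\end{proof}

For invertible sheaves we need a finer bound. We call a decomposition
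$C=B_1+\dots+B_r$, together with a partition of $\{1,\dots,r\}$ into $n$ blocks,
\emph{admissible} if
\begin{itemize}
\item $p_a(B_i)\ge1$ for every $i$, and
\item $A\cdot(C-A)\le0$ whenever $A$ is the sum of the $B_i$ over a union of blocks.
\end{itemize}
Its \emph{weight} is $n+\sum p_a(B_i)$. The second condition is unchanged if $A$ is
replaced by $C-A$, so it is enough to check it for the unions that omit one given
block.

\begin{lemma}\label{lem:cartier}
If $L$ is a subcanonical invertible sheaf on a curve $C$, then $C$ has an admissible
decomposition of weight at least $h(L)$.
\end{lemma}

\begin{proof}
We use lexicographic induction on the pair of nonnegative integers
$(h^0(\om_C),\deg L)$, allowing the surface to vary. The sheaf $\om_C$ has a regular
section, so
\begin{equation}\label{eq:drop}
h^0(\om_D)<h^0(\om_C)\qquad\text{for }0<D<C.
\end{equation}
Both $h$ and the weight add over connected components, so we may assume that $C$ is
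connected.

\medskip\noindent
\emph{Case 1: $L$ has no base point.} By Lemma~\ref{lem:cap}, $h(L)\le h(\Oh_C)$. If
$h^0(\Oh_C)=1$, the trivial decomposition is admissible and has weight $h(\Oh_C)$.

Otherwise let $D\le C-C_\red$ be the support of a general nilpotent element of
$H^0(\Oh_C)$. Put $R=C-D$ and $N=(\Oh_C)_D=\Oh_D(-R)$. Then $N$ has a regular section,
and so does $N^*={\om_C}_{|D}$. Since $h^0(\Oh_C)=h^0(N)+1$ and
$\chi(\Oh_C)=\chi(N)+\chi(\Oh_R)$, we have
\[
h(\Oh_C)=h(N)+1+p_a(R).
\]
By \eqref{eq:drop} and induction, $D$ has an admissible decomposition of weight at
least $h(N)$. Add $R$ to it as a block of its own. As $N$ has a regular section,
$A\cdot R\le0$ for all $A\le D$. This gives the condition on blocks, because
$A\cdot(C-A)=A\cdot(D-A)+A\cdot R$. It also gives
$2p_a(R)-2=\deg{\om_C}_{|R}-D\cdot R\ge0$.

\medskip\noindent
\emph{Case 2: $L$ has a base point $p$.} If $C$ is smooth at $p$, then $L(-p)$ is
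subcanonical and $h(L(-p))=h(L)+1$, so induction applies. Suppose then that $C$ has
multiplicity $\mu\ge2$ at $p$. Let $\sigma$ be the blow-up of the surface at $p$, with
exceptional curve $E$. For $a,b\ge0$ with $k=a+b+1\le\mu$, put
\[
C_k=\sigma^*C-kE,\qquad L_{a,b}=\sigma^*L\otimes\Oh_{C_k}(-aE).
\]
By adjunction, $L_{a,b}^*=\sigma^*L^*\otimes\Oh_{C_k}(-bE)$. Since
$R\sigma_*\Oh_{C_1}=\Oh_C$, the sheaves $L_{0,0}$, $L_{0,0}^*$ and $\om_{C_1}$ have the
same cohomology as $L$, $L^*$ and $\om_C$.

Start from $(a,b)=(0,0)$. If $E\le C_k$ and all sections of $L_{a,b}$ vanish on $E$,
pass to $(a+1,b)$. The sequence
\[
0\to L_{a+1,b}\to L_{a,b}\to\Oh_E(a)\to0
\]
shows that $H^0$ is unchanged and that $h$ increases by $a+1$. The new dual sheaf is
the restriction of the old one. Symmetrically, if $E\le C_k$ and all sections of
$L_{a,b}^*$ vanish on $E$, pass to $(a,b+1)$. Throughout, both sheaves have a section
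that vanishes on no component other than $E$. So the process stops at a subcanonical
sheaf $\hat L=L_{a,b}$ on some $C_k$, with
\begin{equation}\label{eq:gain}
h(\hat L)\ge h(L)+k-1 .
\end{equation}
Since $p$ is a base point of $L$, we may take the first move to increase $a$. Then
$\deg\hat L=\deg L-ak<\deg L$, while $h^0(\om_{C_k})\le h^0(\om_{C_1})=h^0(\om_C)$. By
induction, $C_k$ has an admissible decomposition $\sum\hat B_i$ of weight at least
$h(\hat L)$.

Write $\hat B_i=\sigma^*B_i-e_iE$. Then $\sum B_i=C$ and $\sum e_i=k$. No $B_i$ is
zero, because the positive multiples of $E$ have genus at most $0$. By adjunction,
\[
p_a(B_i)=p_a(\hat B_i)+\tfrac12e_i(e_i-1)\ge1 .
\]
Merge into one block all the blocks containing an index with $e_i>0$. Their number is
at most
\[
\sum\tfrac12e_i(e_i+1)=k+\sum\tfrac12e_i(e_i-1),
\]
so the weight of $\sum B_i$ is at least the weight of $\sum\hat B_i$ minus $k-1$. By
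\eqref{eq:gain} it is at least $h(L)$. Finally, a union of blocks omitting the merged
one gives a divisor $\hat A=\sigma^*A-eE$ with $e\le0$, and then
\[
A\cdot(C-A)=\hat A\cdot(C_k-\hat A)+e(k-e)\le0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem B]
Part (1) follows from Lemma~\ref{lem:step} by induction on $C$. In case (II) take
$r=1$. In case (I) add $A$ to the decomposition of $B$ given by induction.

For part (2), put $\delta(B_1,\dots,B_r)=\sum_{i<j}B_i\cdot B_j-(r-1)$. Apply
Lemma~\ref{lem:cartier} to $L=\sI_SK_C$, and let $A_1,\dots,A_n$ be the sums over the
blocks. We have $\sum_{i<j}A_i\cdot A_j=\frac12\sum A_i\cdot(C-A_i)\le0$, so
\eqref{eq:genus} gives
\[
\cliff(L)\ge\delta(B_1,\dots,B_r)-(n-1)
\ge\delta(B_1,\dots,B_r)+\delta(A_1,\dots,A_n).
\]
Of these two decompositions, take the one with the smaller $\delta$.
\end{proof}

\begin{corollary}\label{cor:sub}
Let $C=A+B$ be a decomposition of an $m$-connected curve, $m\ge2$, and let $N$ be a
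subcanonical invertible sheaf on $B$. Then
\[
\cliff(N)+A\cdot B-2\ge m-2 .
\]
\end{corollary}

\begin{proof}
Take $B=\sum_{i=1}^rB_i$ as in Theorem~B(2). The left side is at least
\[
2\sum_{i<j}B_i\cdot B_j+A\cdot B-2r=\sum_i\bigl(B_i\cdot(C-B_i)-2\bigr)\ge r(m-2).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
Put $\sF=\sI_SK_C$ and let $t\in H^0(\sF^*)$ be its inclusion in $\om_C$. We must show
that $\cliff(\sF)\ge0$, and that (i) or (ii) holds if $\cliff(\sF)=0$ and $C$ is
3-connected.

\medskip\noindent
\textbf{Step 1: the inequality under (a) or (c).}
Apply Lemma~\ref{lem:step}. In case (II) there is nothing to prove, so consider
case (I). Under (a), Corollary~\ref{cor:sub} gives $\cliff(\sF)\ge0$, strictly if $C$
is 3-connected. Under (c), decompose $B=B_1+\dots+B_r$ by Theorem~B(1) and put
$B_0=A$. Then
\[
\cliff(\sF)\ge\frac12\sum_{i=0}^rB_i\cdot(C-B_i)-2r\ge2 .
\]

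\noindent
\textbf{Step 2: equality under (a) or (c).}
Suppose that $C$ is 3-connected and $\cliff(\sF)=0$. Put $V=H^0(\sF)$ and
$W=H^0(\sF^*)$, of dimensions $d+1$ and $e+1$. Then
\[
\deg\sF=2d,\qquad \deg S=\deg\sF^*=2e,\qquad h^0(\om_C)=p_a(C)=d+e+1 .
\]
If $e=0$, then $S$ is empty. If $d=0$, then a regular section generates $\sF$, and $S$
is its divisor. So assume $d,e\ge1$.

\emph{Every nonzero section of $\sF$ or $\sF^*$ is regular.} By Step 1, case (I) of
Lemma~\ref{lem:step} cannot occur for $\sF$ or for $\sF^*$, whatever the choice of $D$.
Suppose that a nonzero section of one of them, say $\sF$, vanishes on an irreducible
component $\Gamma$. Then we can choose $D\le C-\Gamma$, and (II) shows that $\sF^*$ is
trivial near $\Gamma$. Since $\dim W\ge2$, some nonzero section of $\sF^*$ vanishes on
$\Gamma$. By the same argument $\sF$ is trivial near $\Gamma$, and hence so is $\om_C$.
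This is impossible, since
\[
\deg{\om_C}_{|\Gamma}=2p_a(\Gamma)-2+\Gamma\cdot(C-\Gamma)\ge1 .
\]

\emph{The spaces $V$ and $W$ are spanned by geometric progressions.} As in \S2.3, view
$V$ and $W$ inside the algebra $H^0(\sK)$. Both contain $1$, their nonzero elements are
units, and the span $VW$ of their products lies in $H^0(\om_C)$. Given a nonzero
subspace $U\subset V$, the elements of $U$ vanishing at a general point $p$ form a
hyperplane $U'$. We have $U'W\subsetneq UW$, since all elements of $U'W$ vanish at
$p$. Starting from $V$ and repeating this $d-1$ times, we reach a subspace
$U=\langle u,uz\rangle$ of dimension 2 with $\dim UW\le e+2$.

Each $z-\lambda$ is a unit and $\dim(W+zW)\le e+2$, so Lemma~\ref{lem:prog} gives
$W=w\Pi_e$. The chain $V\subset V\Pi_1\subset\dots\subset V\Pi_e$ is strictly
increasing and ends in dimension at most $d+e+1$. Hence $\dim V\Pi_1=d+2$, and the
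same lemma gives $V=v\Pi_d$. It follows that $H^0(\om_C)=vw\Pi_{d+e}$.

Let $\sJ=\Oh_C+z\Oh_C\subset\sK$. By Theorem~\ref{thm:free}, $\om_C=vw\sJ^{d+e}$.
Therefore $\sJ$ is invertible, of degree 2. Its sections $1$ and $z$ generate it, and
their nonzero linear combinations are regular. So they define a finite morphism
$\psi\colon C\to\proj^1$ of degree 2. The inclusion $w\sJ^e\subset\sF^*$ is an
equality, because both sheaves have degree $2e$. Thus $\sF^*\cong\psi^*\Oh(e)$, and
its section $t\in w\Pi_e$ comes from $\proj^1$. As $S$ is the zero scheme of $t$, it
is a sum of $e$ fibres of $\psi$.

\medskip\noindent
\textbf{Step 3: hypothesis (b).}
Let $\sG\subset\sF^*$ be the subsheaf generated by the global sections. It is
subcanonical, it is generated by $t$ outside $S$, and
\[
\cliff(\sF)=\cliff(\sG)+\length(\sF^*/\sG).
\]
Fix a regular section $s$ of $\sG^*$. A general section of $\sG$ is regular and
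generates $\sG$ at the finitely many zeros of $s$ outside $S$. It also generates
$\sG_{|C_\red}$ at the points of $S$, because $C_\red$ is smooth there. With these two
sections, Lemma~\ref{lem:cap} gives a subcanonical sheaf
$\sP=\sG\cap\sG^*\supset\Oh_C$ such that
\[
\cliff(\sG)\ge\cliff(\sP),\qquad \sP=\Oh_C\text{ outside }S,\qquad
\sP_{|C_\red}=\Oh_{C_\red}.
\]
In particular $H^0(\sP)=\Ka\oplus H^0(\sP_{C-C_\red})$.

Suppose that the second summand is nonzero, and let $B$ be the support of its general
element. Put $A=C-B$ and $N=\sP_B$. Then $N$ is subcanonical on $B$ and
$h^0(N)=h^0(\sP)-1$. By (b), the curve $B\le C-C_\red$ is smooth at any point of $S$
that it contains, so $N$ is invertible. Since $N/\Oh_B(-A)$ embeds in $\sP/\Oh_C$, we
have $\deg N+A\cdot B\le\deg\sP$. Hence
\[
\cliff(\sP)\ge\cliff(N)+A\cdot B-2 .
\]
By Corollary~\ref{cor:sub} this is nonnegative, and positive if $C$ is 3-connected.
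If instead $h^0(\sP)=1$, then $\cliff(\sP)=\length(\sP/\Oh_C)\ge0$. This proves the
inequality.

If $C$ is 3-connected and $\cliff(\sF)=0$, these estimates force $\sG=\sF^*$ and
$\sP=\Oh_C$. At a point $p$ of $S$ we have
$\sG_p=\Oh_{C,p}+(\sG_{C-C_\red})_p$ inside $\sK_p$, and by (b) the second summand has
square zero. So $\sG_p$ is a ring, as on a ribbon \cite{EG}. Then
$\sG_p\sG_p=\sG_p\subset\om_{C,p}$, which means that $\sG_p\subset\sG^*_p$. Hence
$\sG_p=\sP_p=\Oh_{C,p}$. Therefore $S$ is Cartier, and Step 2 applies.
\end{proof}

\section{The case of reduced curves}

On a reduced curve (b) implies (a), so Step 3 is not needed. Lemma~\ref{lem:cartier}
can be skipped as well: the next proposition gives Theorem~B(2) directly, with the
$B_i$ the connected components. Separating nodes are treated in a similar way in
\cite{Fr}.

\begin{proposition}
If $C$ is reduced and $L$ is subcanonical and invertible, then
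$\cliff(L)\ge2-2h^0(\Oh_C)$.
\end{proposition}

\begin{proof}
We use induction on the number of irreducible components. Since $\cliff(L)-2$ adds
over connected components, we may assume that $C$ is connected. If $C$ is
2-connected, apply Lemma~\ref{lem:step}. In case (I), induction gives
$\cliff(L)\ge A\cdot B-2h^0(\Oh_B)$. This is nonnegative, because each connected
component of $B$ has intersection number at least 2 with $A$.

Otherwise $C=A+B$, where $A$ and $B$ are connected and meet in a single node $p$. All
sections of $\om_C$ vanish at $p$, so $p$ is a base point of $L$ or of $L^*$, say of
$L$. Then $\sI_pL=L_A\oplus L_B$, both summands are subcanonical, and
$\cliff(L)=\cliff(L_A)+\cliff(L_B)\ge0$.
\end{proof}

\section{Examples}

The two examples below, over $\mathbb C$, contradict \cite[Theorem~A]{FT}. In the
first, both the inequality and the list of equality cases fail under (b$_0$) and
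(c$_0$). In the second, the inequality fails under (c$_0$) with $S$ reduced and all
multiplicities at most 2.

\begin{example}\label{ex:dp}
Let $X$ be a del Pezzo surface of degree 1. Choose a basis $x,y$ of $H^0(-K_X)$ such
that $\Gamma=\{y=0\}$ is a smooth elliptic curve. Since $\Gamma^2=1$, the pencil has a
single base point $p$, and $x,y$ are local coordinates there. The curve $C=n\Gamma$
is $(n-1)$-connected, and
\[
\om_C=\Oh_C(-(n-1)K_X),\qquad p_a(C)=1+\tbinom n2 .
\]
Let $S\subset C$ be defined by $\mathfrak m_p^{\,n-1}$, so that $\deg S=\binom n2$. The
$n$ monomials of degree $n-1$ in $x,y$ are sections of $\sI_SK_C$. They are independent
on $C$, because the equation of $C$ lies in $\mathfrak m_p^{\,n}$. The section
$x^{n-1}$ is generically invertible, so $S$ is subcanonical. As $C_\red$ is smooth and
irreducible, (b$_0$) and (c$_0$) hold.

For $n=3$ the curve is 2-connected and
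\[
h^0(C,\sI_SK_C)\ge3>\tfrac52=p_a(C)-\tfrac12\deg S .
\]
This also locates an error in \cite{FT}. By Theorem~B(1), $S$ has the least possible
Clifford index, namely $-1$, and it lies on $2\Gamma$ but not on $\Gamma$. According to
\cite[Lemma~3.4]{FT}, the restriction of $H^0(C,\sI_SK_C)$ to $2\Gamma$ should have
rank one. But $x^2$ and $xy$ are independent there.

For $n=4$ we have $h^0(C,\sI_SK_C)\ge4=p_a(C)-\frac12\deg S$, and Theorem~B(1) shows
that equality holds. Yet $C$ is 3-connected, $0<\deg S<\deg K_C$, and every finite
morphism $C\to\proj^1$ has degree at least 4. So none of (i), (ii), (iii) holds.
\end{example}

\begin{example}\label{ex:double}
On the product of two elliptic curves, let $D_1$ and $D_2$ be the two axes, meeting at
$q$, and let $Y$ be a general member of $|3D_1+3D_2|$. Blow up three general points on
each $D_i$, and keep the same names for the strict transforms. Then
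\[
D_i^2=-3,\qquad D_1\cdot D_2=1,\qquad Y\cdot D_i=3 .
\]
Put $C=Y+2D_1+2D_2$. The curve $C_\red$ is 4-connected. For $A=aD_1+bD_2>0$ we have
\[
A\cdot(C-A)=(a-b)^2+a(2a-1)+b(2b-1)\ge2,
\]
so $C$ is 2-connected. The sheaf ${\om_C}_{|D_i}$ is a general line bundle of degree 2
on $D_i$, hence is isomorphic to $\Oh_{D_i}(q+p_i)$ with $p_i\ne q$. Consequently
every section of $\om_C$ that vanishes at $q$ vanishes on $S=\{q,p_1,p_2\}$.

By Theorem~\ref{thm:free}, $\om_C$ is globally generated. It has positive degree on
each component, so a general section through $q$ is generically invertible. Thus $S$
is subcanonical, and
\[
h^0(C,\sI_SK_C)=p_a(C)-1>p_a(C)-\tfrac12\deg S .
\]
The bound of Theorem~B(1) is attained by the decomposition $C=C_\red+D_1+D_2$.
\end{example}

\end{document}
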